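\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\al}{\operatorname{alph}}

\title{Word Equations over the Trotter-Weil Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
We study word equations with regular constraints over a variety $\V$ of finite monoids: the unknowns range over profinite words, and the two sides have to agree in all monoids of $\V$. We show that every level of the Trotter-Weil Hierarchy is completely tame. Thus, every solvable system has a solution in $\omega$-terms, and solvability is decidable. We then allow negations. For $\DA$, the limit of the hierarchy, we prove the analogue of Makanin's theorem: the existential theory with regular constraints is decidable. The same holds for $\J$, $\R$ and $\LL$. For all join and intersection levels other than $\J$, the existential theory is undecidable. This includes all levels of the quantifier alternation hierarchy of two-variable first-order logic except the first.
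\end{abstract}

\section{Introduction}

Many questions about regular languages can be phrased as equations. For example, two regular languages are inseparable by a variety $\V$ of finite monoids if and only if $x=y$ has a solution with $x$ and $y$ in their respective closures. Here, the unknowns range over profinite words, and the two sides have to agree in every monoid of $\V$. Other systems of equations describe pointlike sets or arise in the membership problem for semidirect products. If a system is unsolvable, then some finite monoid shows this. It is harder to certify solvability, since finite words do not suffice: over aperiodic monoids, $ax=x$ is solved by $a^\omega$ but by no finite word. Roughly speaking, a variety is \emph{completely tame} if $\omega$-terms always suffice and can be compared effectively \cite{AS00,Alm02}.

Few varieties are known to have this property; see \cite{Alm25} for a survey. For the variety $\J$ of $\mathcal J$-trivial monoids, it follows from Almeida's description of the free pro-$\J$ monoid \cite{Alm95}. Almeida, Costa and Zeitoun proved it for the variety $\R$ of $\mathcal R$-trivial monoids, and hence for its dual $\LL$, by adapting Makanin's algorithm \cite{ACZ07}. Almeida and Borlido extended their proof to monoids whose regular $\mathcal R$-classes are groups from a suitable variety \cite{AB17}. As noted in \cite{ACZ17}, this technical proof had not been carried over to the two-sided setting. Moreover, these results concern equations only, whereas the theorem of Makanin and Schulz on free monoids also covers negations \cite{Mak77,Sch90}. We know of no earlier result on negations for the varieties considered here.

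The varieties $\J$, $\R$ and $\LL$ form the bottom of the \emph{Trotter-Weil Hierarchy} \cite{TW97}. Its union $\DA$ corresponds to two-variable first-order logic \cite{TW98}, and its intersection levels correspond to quantifier alternation in this logic \cite{KW12}. Above the bottom, only special systems have been treated. Kufleitner and W\"achter solved the word problem for $\omega$-terms over all levels. They also showed that $\omega$-terms suffice for the equation $x=y$ over the corners of the hierarchy \cite{KW18}. For $\DA$, the systems $x_1=\dots=x_n$ and $x_1=\dots=x_n=x_n^2$ were treated in \cite{ACZ17}. The covering problem, which corresponds to the first of these, is decidable throughout the hierarchy \cite{HK22}; see also \cite{Pla22}.

Our starting point is the construction of $\omega$-terms in \cite{KW18}. There, two equivalent words are cut at first occurrences of letters into factors with smaller alphabets. Induction is applied to these factors, and a repetition in a long sequence of factors is closed into an $\omega$-power. For $x=y$, the two sequences of factors are aligned. In a system, a variable occurs in several contexts, and its occurrences are cut differently. We therefore refine the factorization until contexts can only shift it.

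\paragraph*{Results.} We prove the following.
\begin{itemize}
\item Every level of the Trotter-Weil Hierarchy is completely tame (Theorem~\ref{thm:tame}). The equations of a system may even refer to different levels. For $\R$, this gives a short proof of the theorem of \cite{ACZ07}.
\item The existential theory with regular constraints is decidable for $\DA$, $\J$, $\R$ and $\LL$ (Theorem~\ref{thm:dec}). The proof is a reduction to the theorem of Makanin and Schulz, which in turn is a special case of the result.
\item This theory is undecidable for every join or intersection level other than $\J$ (Theorem~\ref{thm:undec}). A single negated equation suffices. In particular, decidability is lost when passing from $\R$ and $\LL$ to their join, and it is regained in the limit $\DA$.
\end{itemize}
The existential theory of the corners $\R_m$ and $\LL_m$ with $m\ge 3$ remains open. We make no attempt to bound the complexity of our algorithms.

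\section{Preliminaries}

\paragraph*{Varieties and Pseudowords.}
A \emph{variety} is a class of finite monoids closed under submonoids, quotients and finite direct products. Let $\Sigma$ be a finite alphabet and let $P$ be the free profinite monoid over $\Sigma$; see \cite{Alm95}. Its elements are called \emph{pseudowords}. The monoid $P$ is compact and $\Sigma^*$ is dense in it. Homomorphisms from $\Sigma^*$ to finite monoids extend continuously to $P$, and the closure $\overline L$ of a regular language $L$ is open. We write $u=_\V v$ if all homomorphisms to monoids in $\V$ agree on $u$ and $v$. An \emph{$\omega$-term} is built from letters and the empty word $\varepsilon$ by products and the power $u^\omega=\lim u^{n!}$.

The set of letters of $u$ is its \emph{alphabet} $\al(u)$. A word $a_1\cdots a_n$ is a \emph{subword} of $u$ if $u$ lies in the closure of $\Sigma^*a_1\Sigma^*\cdots a_n\Sigma^*$. By Simon's theorem \cite{Sim75}, $u=_\J v$ holds if and only if $u$ and $v$ have the same subwords.

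\paragraph*{Factorizations.}
For $a\in\al(u)$, there are unique factorizations
\[
u=(u\cdot X_a^L)\,a\,(u\cdot X_a^R)=(u\cdot Y_a^L)\,a\,(u\cdot Y_a^R)
\]
with $a\notin\al(u\cdot X_a^L)$ and $a\notin\al(u\cdot Y_a^R)$. These are the factorizations at the first and at the last $a$, in the notation of \cite{KW18}. The four factors depend continuously on $u$ (cf.\ \cite{AT01}), so the usual rules for finite words remain valid.

\paragraph*{Full and Thin Pseudowords.}
Let $\emptyset\ne B\subseteq\Sigma$. Following H\'ebrard \cite{Heb91}, a \emph{$B$-arch} is a pseudoword $za$ with $a\in B$ and $\al(z)=B\setminus\{a\}$. Every pseudoword with alphabet $B$ starts with a $B$-arch. A pseudoword $u$ with $\al(u)\subseteq B$ is \emph{$B$-full} if all words over $B$ are subwords of $u$, and \emph{$B$-thin} otherwise. It is \emph{full} if it is $B$-full for some $B$. If $u$ is $B$-full, then so are $u\cdot X_a^R$ and $u\cdot Y_a^L$.

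If $r$ is not a subword of $u$ and $s$ is not a subword of $v$, then $rs$ is not a subword of $uv$. Hence, products of $B$-thin pseudowords are $B$-thin. On the other hand, only finitely many arches can be removed from the left of a $B$-thin pseudoword. This shows:
\begin{itemize}
\item[(T)] A pseudoword is $B$-thin if and only if it is a finite product of letters from $B$ and of pseudowords whose alphabets are proper subsets of $B$.
\end{itemize}
By induction on the alphabet, every pseudoword is a finite product of letters and full pseudowords.

\paragraph*{Systems and Existential Theories.}
An \emph{equation over $\V$} has the form $\alpha=_\V\beta$, where $\alpha$ and $\beta$ are $\omega$-terms in letters and variables. It is a \emph{word equation} if it contains no $\omega$-power. A \emph{constraint} has the form $x\in\overline L$ for a variable $x$ and a regular language $L$. A \emph{system} is a finite conjunction of equations and constraints, and a \emph{solution} is a map $\sigma$ from the variables to $P$ which satisfies it.

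A variety $\V$ is \emph{completely tame} if membership in $\V$ and the relation $=_\V$ on $\omega$-terms are decidable, and every solvable system over $\V$ has a solution in $\omega$-terms.\footnote{This implies complete $\kappa$-tameness as in \cite{Alm02,ACZ07}: our varieties are aperiodic, so $(\omega-1)$-powers in equations can be replaced by $\omega$-powers.} The \emph{existential theory} of $\V$ is the following problem: given $\Sigma$ and a Boolean combination of constraints and of equations over $\V$, decide whether it has a solution.

We usually write the constraints as $\varphi(\sigma(x))=\mu(x)$, where $\varphi$ is a homomorphism onto a finite monoid $M$ and $\mu$ maps the variables to $M$. Every Boolean combination of constraints is effectively a finite disjunction of such conditions. We always choose $\varphi$ such that $\varphi(u)$ determines $\al(u)$. Then every variable and every term has an alphabet which does not depend on the solution. All our varieties contain $\J$. We therefore discard systems in which the two sides of an equation have different alphabets.

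A \emph{restricted system} is a system of word equations in which some variables are declared \emph{restricted}. A solution must not assign a full pseudoword to a restricted variable. The \emph{rank} is the maximum of $|\al(x)|$ over all variables $x$, or $0$ if there are none.

We describe reductions by \emph{guesses} from finite computable ranges, so that a reduction outputs a finite list of systems. Whenever we introduce a variable, we guess its constraint.

\begin{fact}[Makanin \cite{Mak77}, Schulz \cite{Sch90}; see also \cite{Die02}]\label{f:mak}
It is decidable whether a Boolean combination of word equations and regular constraints has a solution in a given finitely generated free monoid.
\end{fact}

\section{The Trotter-Weil Hierarchy}

\paragraph*{The Levels.}
In a finite monoid $M$, let $x\sim_K y$ if $ex=ey$ for all idempotents $e$ with $ex\mathrel{\mathcal R}e$ or $ey\mathrel{\mathcal R}e$. Let $\sim_D$ be the mirror image of this congruence. The \emph{corners} are given by $\R_1=\LL_1=\J$ and
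\[
M\in\R_{m+1}\iff M/{\sim_K}\in\LL_m,\qquad M\in\LL_{m+1}\iff M/{\sim_D}\in\R_m .
\]
The remaining levels are the \emph{join levels} $\R_m\vee\LL_m$ and the \emph{intersection levels} $\I_m=\R_m\cap\LL_m$. We have $\R_2=\R$, $\LL_2=\LL$, $\I_2=\J$, $\R_m\vee\LL_m\subseteq\I_{m+1}$ and $\R_m\ne\R_{m+1}$, and the union of all levels is $\DA$ \cite{TW97,KW10}. The variety $\I_{m+1}$ corresponds to two-variable sentences with $m$ blocks of quantifiers \cite{KW12}. Every statement below has a mirror image, which exchanges $\R_m$ and $\LL_m$.

\paragraph*{Factorizing Equalities.}
We rely on two known descriptions of equality.

\begin{fact}\label{f:cut}
Let $u=_\V v$ and $a\in\al(u)$.
\begin{enumerate}
\item[(a)] If $\V=\DA$, or $\V=\R_m$ with $m\ge2$, then $u\cdot X_a^L=_\V v\cdot X_a^L$ and $u\cdot X_a^R=_\V v\cdot X_a^R$.
\item[(b)] If $\V=\I_m$ with $m\ge3$, then $u\cdot X_a^L=_{\I_{m-1}}v\cdot X_a^L$ and $u\cdot X_a^R=_\V v\cdot X_a^R$. If, moreover, $u=u_0\,b\,t\,a\,u_1$ and $v=v_0\,b\,t'a\,v_1$, where the displayed $a$ is the first and the displayed $b$ is the last one in each case, then $t=_{\I_{m-1}}t'$.
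\end{enumerate}
\end{fact}

For finite words, this is stated in \cite[Section~3.1]{KW12} in terms of families of congruences which generate the varieties; see also \cite{KW18}. It passes to pseudowords by continuity.

Let $\Delta$ consist of the letters and of one symbol $e_B$, with alphabet $B$, for each nonempty $B\subseteq\Sigma$. A word over $\Delta$ is \emph{reduced} if no $e_B$ has a neighbour whose alphabet is contained in $B$. A pseudoword \emph{matches} a word over $\Delta$ if it arises from it by replacing each occurrence of a symbol $e_B$ by some $B$-full pseudoword.

\begin{fact}[Almeida {\cite[Chapter~8]{Alm95}}]\label{f:J}
Every pseudoword matches exactly one reduced word, and $u=_\J v$ holds if and only if $u$ and $v$ match the same one.
\end{fact}

\paragraph*{Absorption.}
The following rules are standard.

\begin{lemma}\label{l:abs}
Let $e,f$ be $B$-full and let $\al(uv)\subseteq B$.
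\begin{enumerate}
\item[(a)] We have $ee=_\DA e$, $euf=_\DA ef$ and $eu=_\R e$.
\item[(b)] If $m\ge2$ and $u=_{\LL_{m-1}}v$, then $eu=_{\R_m}ev$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\psi$ map to a monoid in $\DA$. Recall that $g\,\psi(z)\,g=g$ whenever $g=\psi(y)$ is idempotent and $\al(z)\subseteq\al(y)$ \cite{DGK08}. The pigeonhole principle, applied to the arches of $e$, gives $\psi(e)=pgq$, where $p,q\in\psi(B^*)$ and $g$ is the idempotent image of a word with alphabet $B$. Likewise, $\psi(f)=p'g'q'$. For $s\in\psi(B^*)$, we have $gsg'=gsg'gg'=gg'$. Hence, $\psi(euf)=pgg'q'$ for all $u$, and $\psi(ee)=\psi(e)$. In particular, $\psi(e)$ is an idempotent and $\psi(eu)\mathrel{\mathcal R}\psi(e)$. This proves (a). If the monoid is in $\R_m$, then the hypothesis of (b) gives $\psi(u)\sim_K\psi(v)$, and so $\psi(eu)=\psi(ev)$.
\end{proof}

As a consequence, $\omega$-powers can be removed from equations. For $\V\subseteq\DA$ and $\al(y)=\al(\gamma)$, we have
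\begin{equation}\label{eq:omega}
y=_\V\gamma^\omega\iff \gamma y=_\V y\ \text{ and }\ y\gamma=_\V y .
\end{equation}
Indeed, the right-hand side implies $y=_\V\gamma^\omega y\gamma^\omega=_\V\gamma^\omega$, and the converse holds by aperiodicity.

\section{Blocks}

The arches of $x=(abc)^\omega$ are all equal to $abc$, whereas those of $cx$ are equal to $cab$. So the two factorizations never meet. We avoid this by cutting at the end of every arch, wherever it starts. Throughout this section, $B$ is a set of $k\ge1$ letters and $\al(u)\subseteq B$.

\paragraph*{Cuts.}
Let $r$ be a subword of $u$. Factorizing successively at the first occurrences of the letters of $r$ gives $u=u[r]\,u\langle r\rangle$, where $u[\varepsilon]=\varepsilon$, $u\langle\varepsilon\rangle=u$ and
\[
u[ra]=u[r]\,(u\langle r\rangle\cdot X_a^L)\,a,\qquad u\langle ra\rangle=u\langle r\rangle\cdot X_a^R .
\]
We call $u[r]$ a \emph{cut} of $u$, and we write $u[r]\le u[s]$ if $r$ is a subword of $u[s]$.

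For a finite word, this compares the lengths of two prefixes. In general, any finitely many comparisons agree with those in all sufficiently close finite words. Hence, $\le$ is a linear order on the cuts. The \emph{factor between} $u[r]\le u[s]$ is $u[s]\langle r\rangle$, the limit of the corresponding factors of these finite words. If $u$ is given as a product, we approximate it factor by factor. In this sense, a cut has a place in the product, and the factor between two cuts is what stands between their places.

We adjoin a largest element $\infty$. For a cut $c=u[r]$ and $a\in B$, let $c\circ a=u[ra]$ if $ra$ is a subword of $u$, and $c\circ a=\infty$ otherwise. Put $\infty\circ a=\infty$. As for finite words, $c<c\circ a$ for every cut, the map $c\mapsto c\circ a$ is monotone, and
\begin{equation}\label{eq:skip}
c\le c'<c\circ a\quad\Longrightarrow\quad c'\circ a=c\circ a .
\end{equation}
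It follows that the cuts $c\ge u[r]$ are exactly those of the form $u[rs]$. To see this, write $c=u[qs]$, where $q$ is the longest prefix of $qs$ with $u[q]\le u[r]$. If $s$ is empty, then $c=u[r]$. Otherwise, apply \eqref{eq:skip} to the first letter of $s$.

\paragraph*{Marks and Blocks.}
Let $N(c)=\max_{a\in B}c\circ a$. This is the end of the arch which starts at $c$, or $\infty$ if there is none. The map $N$ is monotone. A \emph{mark} is a cut of the form $N(c)$. We claim:
\begin{equation}\label{eq:marks}
\text{every mark $d$ with $c<d\le N(c)$ has the form $c\circ a$.}
\end{equation}
This is clear for $d=N(c)$. Otherwise, $d=N(c')=c'\circ a$ with $c'<c$, and \eqref{eq:skip} applies.

Put $c_0=\varepsilon$ and $c_{i+1}=N(c_i)$. Then $u[r]\le c_{|r|}$ for all subwords $r$, and each interval $(c_i,c_{i+1}]$ contains at most $k$ marks by \eqref{eq:marks}. So the marks form a sequence $d_1<d_2<\cdots$, which is infinite if and only if $u$ is $B$-full. With $d_0=\varepsilon$, the \emph{block} $u_i$ is the factor between $d_{i-1}$ and $d_i$. If there are only $n$ marks, we write $u=u_1\cdots u_n\,u_\infty$ and call $u_\infty$ the \emph{remainder}.

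\begin{lemma}\label{l:blocks}
\begin{enumerate}
\item[(a)] Each block has the form $za$ with $a\notin\al(z)$. The product of $k+1$ consecutive blocks has alphabet $B$. The alphabet of a remainder is a proper subset of $B$.
\item[(b)] Let $\W=\DA$, or $\W=\R_m$ with $m\ge2$. If $u=_\W v$, then $u$ and $v$ have the same number of blocks, $u_i=_\W v_i$ for all $i$, and $u_\infty=_\W v_\infty$ if this number is finite.
\item[(c)] Let $u=pxq$, where $p$ is $B$-thin and $x$ starts with three $B$-arches. Let $x_1,x_2,\dots$ be the blocks of $x$, and let $x_1\cdots x_i$ be the product of these three arches. Then $u$ has a mark at the end of $px_1\cdots x_i$, and all further blocks $x_{i+1},x_{i+2},\dots$ of $x$ are, at the same places, the next blocks of $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $N(d_{i-1})$ is a mark or $\infty$, we have $d_i\le N(d_{i-1})$. So $d_i=d_{i-1}\circ a$ for some $a$ by \eqref{eq:marks}. The same statement gives $d_{i+k+1}>N(d_i)$. For the last mark $d_n$, we have $N(d_n)=\infty$.

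(b) By Fact~\ref{f:cut}(a), we have $u[s]=_\W v[s]$ for all subwords $s$. As $\J\subseteq\W$, the comparisons between cuts are the same in $u$ and in $v$. Hence, the marks are given by the same words. Blocks and remainders have the form $u[s]\langle r\rangle$ and $u\langle r\rangle$, so Fact~\ref{f:cut}(a) applies again.

(c) Let $ra$ be a shortest word over $B$ which is not a subword of $p$. If $as$ is a subword of $x$, then $u[ras]=p\,x[as]$. Otherwise, $u[ras]$ is undefined or lies beyond $x$. So $c\mapsto pc$ is an order isomorphism from the cuts $c\ge x[a]$ of $x$ onto the cuts $c'\ge u[ra]$ of $u$ which lie within $px$. It commutes with $N$ as long as we stay within $x$. A mark $N(c)>N(x[a])$ of $x$ satisfies $c>x[a]$, and likewise for $u$. Thus, above $N(x[a])$, the marks of $x$ correspond exactly to the marks of $u$ within $px$. Finally, in $x$, we have $N(x[a])\le c_2<c_3$.
\end{proof}

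\section{Removing Full Variables}

The main step in both of our positive results replaces a full value by two periodic ends.

\begin{proposition}\label{p:full}
Let $\Sys$ be a restricted system of rank $k\ge1$, each of whose equations is over $\DA$ or over a corner $\R_m$ or $\LL_m$ with $m\ge2$. One can compute finitely many systems $\Sys'$ of the same kind and of rank at most $k$ such that the following holds.
\begin{enumerate}
\item[(1)] In each $\Sys'$, the alphabet of every equation has at most $k$ letters, and every variable whose alphabet has $k$ letters is restricted.
\item[(2)] If $\Sys$ is solvable, then so is some $\Sys'$.
\item[(3)] From every solution of any $\Sys'$, one obtains a solution of $\Sys$ using letters, products and $\omega$-powers.
\end{enumerate}
If all equations of $\Sys$ are over $\R$, or all are over $\DA$, then the same is true for each $\Sys'$.
\end{proposition}

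The proof needs some preparation. The \emph{left type} of $\DA$ is $\DA$, that of $\R_m$ is $\R_m$, and that of $\LL_m$ is $\R_{m-1}$ for $m\ge3$. The variety $\LL_2$ has no left type. \emph{Right types} are the mirror image. The left type of $\V$ is contained in $\V$. It is essential that the left types form a chain $\R_2\subseteq\R_3\subseteq\dots\subseteq\DA$.

Consider a finite family of $B$-full pseudowords. A \emph{link of type $\W$} from a member $x$ to a member $x'$ is a true equality $pxq=_\W p'x'q'$. Here, $\W$ is a left type, $p$ and $p'$ are $B$-thin, and $\al(qq')\subseteq B$.

\begin{lemma}\label{l:links}
Let finitely many links and a homomorphism $\varphi$ to a finite monoid be given. For every member $x$, there are a $B$-thin cut $h_x$ of $x$ and a $B$-thin pseudoword $y_x$ with $\al(y_x)=B$ and $\varphi(h_xy_x)=\varphi(h_x)$ such that the following holds. For every link, possibly after exchanging its two sides, there is a $B$-thin $t$ with
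\begin{equation}\label{eq:link}
p\,h_x\,t=_\W p'\,h_{x'}\qquad\text{and}\qquad y_x\,t=_\W t\,y_{x'} .
\end{equation}
\end{lemma}
\begin{proof}
Write $x_1,x_2,\dots$ for the blocks of $x$. By Lemma~\ref{l:blocks}(b) and (c), each link has an integer \emph{weight} $d$ such that, for all large $i$,
\begin{equation}\label{eq:shift}
p\,x_1\cdots x_i=_\W p'\,x'_1\cdots x'_{i+d}\qquad\text{and}\qquad x_i=_\W x'_{i+d}.
\end{equation}
We regard the links as edges of a graph. A walk may use a link backwards, with weight $-d$.

Call a link of type $\W$ \emph{periodic} if one of its ends lies on a closed walk of nonzero weight which uses only links whose types contain $\W$. Then both ends lie on such a walk. By \eqref{eq:shift}, there is a number $D>0$ such that $x_i=_\W x_{i+D}$ for every end $x$ of every periodic link of type $\W$ and all large $i$.

A closed walk of non-periodic links has weight zero. Otherwise, a link of smallest type on this walk would be periodic, because the types form a chain. Hence, there are integers $o_x$ with $o_{x'}=o_x+d$ for all non-periodic links.

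By the pigeonhole principle, there are an arbitrarily large $n$ and a multiple $\ell>|B|$ of $D$ with the following property. For all $x$ and $n_x=n+o_x$, the pseudowords
\[
h_x=x_1\cdots x_{n_x}\qquad\text{and}\qquad y_x=x_{n_x+1}\cdots x_{n_x+\ell}
\]
satisfy $\varphi(h_xy_x)=\varphi(h_x)$. We take $n$ so large that the statements above for large $i$ apply from $n_x$ on. By Lemma~\ref{l:blocks}(a) and (T), $h_x$ and $y_x$ are $B$-thin and $\al(y_x)=B$.

For a given link, put $\delta=n_{x'}-n_x-d$. Exchanging the sides changes the sign of $\delta$, so we may assume $\delta\ge0$. Let $t=x_{n_x+1}\cdots x_{n_x+\delta}$. Then \eqref{eq:shift} gives $p\,h_x\,t=_\W p'h_{x'}$ and
\[
t\,y_{x'}=_\W x_{n_x+1}\cdots x_{n_x+\delta+\ell}=y_x\,x_{n_x+\ell+1}\cdots x_{n_x+\ell+\delta}.
\]
If $\delta=0$, we are done. Otherwise, the link is periodic, and the product following $y_x$ equals $t$ over $\W$.
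\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:full}]
\emph{Splitting equations.} Let $\alpha=_\V\beta$ have an alphabet $C$ with $|C|>k$. By symmetry, assume $\V=\DA$ or $\V=\R_m$. Guess $a\in C$. Write $\alpha=\alpha'\xi\alpha''$ and $\beta=\beta'\eta\beta''$, where $\xi$ and $\eta$ are the first symbols whose alphabets contain $a$. If $\xi$ is a variable, introduce variables $\xi',\xi''$ with $a\notin\al(\xi')$ and add the equation $\xi=_\V\xi'a\,\xi''$. If $\xi$ is the letter $a$, let $\xi'$ and $\xi''$ be empty. Treat $\eta$ in the same way. We require $\al(\alpha'\xi')=C\setminus\{a\}$ and replace the given equation by
\[
\alpha'\xi'=_\V\beta'\eta'\qquad\text{and}\qquad\xi''\alpha''=_\V\eta''\beta''.
\]
The new equations imply the old one. Conversely, a solution $\sigma$ of the old system extends to one of the new systems by Fact~\ref{f:cut}(a): take for $a$ the last letter of the first $C$-arch of $\sigma(\alpha)$.

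The equations for $\xi$ and $\eta$ have at most $k$ letters in their alphabets. Of the two displayed equations, the first has a smaller alphabet than $C$. The second has an alphabet contained in $C$ and is shorter. Indeed, $\alpha'$ and $\beta'$ are nonempty, since otherwise $\xi$ or $\eta$ would have alphabet $C$. So, after finitely many steps, all equations have at most $k$ letters in their alphabets.

\medskip\noindent
\emph{The new systems.} Among the unrestricted variables with $k$ letters, guess those which have a full value, and call them \emph{full variables}. Restrict the others. An equation containing a full variable with alphabet $B$ has alphabet $B$. If the guess is correct, then both of its sides are $B$-full, so both contain a full variable. We discard guesses which violate this.

For each full variable $x$ with alphabet $B$, introduce variables $h_x,y_x,\bar y_x,\bar h_x$ with alphabets contained in $B$, and guess a word $w_x\in B^*$ of length less than $|M|$. We require $\al(y_x)=\al(\bar y_x)=B$ and
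\[
\mu(h_x)\mu(y_x)=\mu(h_x),\qquad\mu(\bar y_x)\mu(\bar h_x)=\mu(\bar h_x),\qquad\mu(h_x)\varphi(w_x)\mu(\bar h_x)=\mu(x).
\]
Now consider an equation over $\V$ which contains a full variable with alphabet $B$. Suppose that $\V$ has a left type $\W$. Guess an order of the two sides and write them as $pxq$ and $p'x'q'$, where $x$ and $x'$ are the first full variables. Add the word equations \eqref{eq:link} with a new variable $t$ such that $\al(t)\subseteq B$. If $\V$ has a right type, add in the same way the mirror images of these equations, using the last full variables and the barred variables.

Finally, delete all full variables and all equations containing them, and restrict all new variables with $k$ letters. The result satisfies (1) and the last sentence of the proposition.

\medskip\noindent
\emph{Proof of (2).} Let $\sigma$ be a solution and guess the full variables correctly. For each $B$, Lemma~\ref{l:links} and its mirror image provide values for the new variables. We write $h_x$ and $\bar h_x$ for the values, too. We have $\sigma(x)=h_xz$ with a $B$-full $z$. The suffix $\bar h_x$ arises by finitely many factorizations at last occurrences, and these all take place within $z$. So $\sigma(x)=h_xz'\bar h_x$ for some $z'$. Choose $w_x$ with $\varphi(w_x)=\varphi(z')$.

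\medskip\noindent
\emph{Proof of (3).} Let $\tau$ solve a new system. For each full variable, put
\[
\tau(x)=\tau(h_x)\,\tau(y_x)^\omega\,w_x\,\tau(\bar y_x)^\omega\,\tau(\bar h_x).
\]
Then $\varphi(\tau(x))=\mu(x)$. Let $u$ and $v$ be the values of the two sides of a deleted equation over $\V$ with alphabet $B$. Both are $B$-full.

Suppose that $\V$ has a left type $\W$. One of $u$ and $v$ starts with the $B$-full pseudoword $e=\tau(ph_x)\tau(y_x)^\omega$. The other one starts with $e'=\tau(p'h_{x'})\tau(y_{x'})^\omega$. The second equation in \eqref{eq:link} gives $\tau(y_x)^\omega\tau(t)=_\W\tau(t)\tau(y_{x'})^\omega$. With the first one, we get $e\,\tau(t)=_\W e'$. So both $u$ and $v$ start with $e$ over $\W$, and Lemma~\ref{l:abs}(a) yields $vu=_\W u$. Symmetrically, $vu=_{\W'}v$ if $\V$ has a right type $\W'$.

For $\V=\DA$, this shows $u=_\V v$. For $\V=\R_m$, we have $u=_\V vu$ and $vu=_{\LL_{m-1}}v$. The latter also holds for $m=2$, since $vu$ and $v$ are both $B$-full. By Lemma~\ref{l:abs}, we obtain $vu=_\V v\,vu=_\V vv=_\V v$. The case $\V=\LL_m$ is symmetric.
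\end{proof}

\section{Complete Tameness}

\begin{theorem}\label{thm:tame}
Consider systems in which each equation is over some level of the Trotter-Weil Hierarchy. Every solvable such system has a solution in $\omega$-terms, and solvability is decidable. In particular, $\R_m$, $\LL_m$, $\R_m\vee\LL_m$ and $\R_m\cap\LL_m$ are completely tame for all $m\ge1$.
\end{theorem}

For the equation $x=y$, this confirms the expectation in \cite{KW18} that the join and intersection levels admit reductions like those for the corners.

An equation over a join level is a pair of equations over corners. For the intersection levels, we need a lemma. Write $u\bowtie_m v$ if there is a finite sequence of pseudowords from $u$ to $v$ in which any two neighbours are equal over $\R_m$ or over $\LL_m$. This relation is a congruence, and it implies $u=_{\I_m}v$. The proof of the converse follows the replacement argument for finite words in \cite{KW12}.

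\begin{lemma}\label{l:chain}
If $m\ge2$ and $u=_{\I_m}v$, then $u\bowtie_m v$.
\end{lemma}
\begin{proof}
First, let $u$ be $B$-full. Then so is $v$, and the two are equal over $\R_{m-1}$ and over $\LL_{m-1}$. By Lemma~\ref{l:abs}, we have $u=_{\R_m}uu=_{\R_m}uv=_{\LL_m}vv=_{\LL_m}v$. We call this the \emph{full case}. Together with Fact~\ref{f:J}, it settles $m=2$. We continue by induction and assume $m\ge3$.

Let $\|u\|$ be the least number of factors in a factorization of $u$ into letters and full pseudowords. If $u$ is neither empty nor full, then $u=g\,a\,u'$, where $g$ is empty or full, $a\notin\al(g)$ and $\|u'\|<\|u\|$. This is clear if the first factor is a letter. If it is $B$-full, let $a$ be the first letter of $u$ outside $B$. This letter lies in a later factor, and what remains of that factor to its right is empty or full.

We use induction on $\|u\|$ and may assume $u=g\,a\,u'$ as above. Write $v=g'a\,v'$ with $a\notin\al(g')$. Fact~\ref{f:cut}(b) gives $g=_\J g'$ and $u'=_{\I_m}v'$. Hence, $v\bowtie_m g'a\,u'$ by induction. If $g$ is empty, then so is $g'$ and we are done. It remains to show, for $B$-full $g,g'$, a letter $a\notin B$ and any $w$, that
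\[
g\,a\,w=_{\I_m}g'a\,w\quad\Longrightarrow\quad g\,a\,w\bowtie_m g'a\,w .
\]

For this, we use induction on $\|w\|$ and the mirror image of Fact~\ref{f:cut}(b). If $a\notin\al(w)$, then factorizing at the last $a$ gives $g=_{\I_m}g'$, and the full case applies. If $w$ is neither empty nor full, write $w=w'cf$ with $c\notin\al(f)$ and $\|w'\|<\|w\|$. Factorizing at the last $c$ gives $g\,a\,w'=_{\I_m}g'a\,w'$, and induction applies. So let $w$ be $C$-full with $a\in C$. If $B\subseteq C$, we are in the full case again.

Otherwise, write $g=g_0\,b\,t$ with $b\notin C$ and $\al(t)\subseteq C$, and write $g'=g_0'\,b\,t'$ with $b\notin\al(t')$. Factorizing at the last $b$ gives $g_0=_{\I_m}g_0'$. As $g_0$ is $B$-full, we get $g_0\bowtie_m g_0'$. By Fact~\ref{f:cut}(b), we also have $t=_{\I_{m-1}}t'$, and so $t\bowtie_{m-1}t'$. All members of a sequence witnessing this have the alphabet $\al(t)\subseteq B\cap C$. We place them between the $B$-full pseudoword $g_0b$ and the $C$-full pseudoword $aw$. By Lemma~\ref{l:abs}(b) and its mirror image, an equality over $\LL_{m-1}$ becomes one over $\R_m$, and an equality over $\R_{m-1}$ becomes one over $\LL_m$. Thus, $g_0\,b\,t\,a\,w\bowtie_m g_0\,b\,t'a\,w\bowtie_m g_0'\,b\,t'a\,w$.
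\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Fix a solution and remove all $\omega$-powers using \eqref{eq:omega}. Read $\J$ as $\I_2$, and replace each equation over a join level by two equations. By Lemma~\ref{l:chain}, each equation over $\I_m$ can be replaced by a finite chain of equations over $\R_m$ and $\LL_m$, with new variables for the intermediate values. The resulting system is solvable and implies the original one.

It therefore suffices to show that every solvable restricted system $\Sys$ over corners $\R_m$ and $\LL_m$ with $m\ge2$ has a solution in $\omega$-terms. We use induction on the rank $k$. For $k=0$, all values are empty. For $k\ge1$, take a solvable system $\Sys'$ from Proposition~\ref{p:full}; its equations are again over such corners. Fix a solution of $\Sys'$. By (T), the value of each variable with $k$ letters is a finite product of letters and of pseudowords with fewer letters. Substitute this product for the variable, using a new variable for each of these pseudowords and constraining it to the same image under $\varphi$. The result is solvable and has smaller rank, so it has a solution in $\omega$-terms. This gives such a solution of $\Sys'$, where the restrictions hold by (T). Proposition~\ref{p:full}(3) gives one of $\Sys$.

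Membership and the word problem for $\omega$-terms are decidable for all levels \cite{KL12,KW18}. So we can enumerate assignments of $\omega$-terms and test whether they are solutions. If there is no solution, then, by compactness, finitely many homomorphisms to monoids of the respective levels already exclude all assignments which satisfy the constraints. For given homomorphisms, this can be tested in a finite product monoid. We run both searches in parallel.
\end{proof}

\section{Decidability of the Existential Theory}

\begin{theorem}\label{thm:dec}
The existential theories of $\DA$, $\R$, $\LL$ and $\J$ are decidable.
\end{theorem}

Compactness no longer helps here, since negated equations do not define closed sets. In fact, they can express finiteness. Encode the $i$-th letter of some alphabet by $a^ib$, where $i\ge1$. A nonempty pseudoword $x$ in the closure of the encoded words is finite if and only if it is not full, that is, if and only if $xx\ne_\V x$. Hence, Theorem~\ref{thm:dec} contains Fact~\ref{f:mak}.

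\paragraph*{Removing Negations.}
We first trade negations for restricted variables.

\begin{lemma}\label{l:neg}
Let $\V\in\{\R,\DA\}$ and $\al(u)=\al(v)=B\ne\emptyset$. Then $u\ne_\V v$ if and only if the following condition holds, or $\V=\DA$ and its mirror image holds. There are a finite, possibly empty, product $p$ of $B$-arches and pseudowords $u',v'$ with $u=_\V pu'$ and $v=_\V pv'$ such that
\begin{enumerate}
\item[(i)] $\al(u')\ne\al(v')$, or
\item[(ii)] $\al(u')=\al(v')\subsetneq B$ and $u'\ne_\V v'$, or
\item[(iii)] $u'=u_1a\,u_2$ and $v'=v_1a\,v_2$ with $a\notin\al(u_1v_1)$ and $u_1\ne_\V v_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume the condition and $u=_\V v$. By Fact~\ref{f:cut}(a), the arches of $p$ can be cancelled one after the other. So $u'=_\V v'$, which contradicts (i), (ii) and, by the same fact, (iii).

Now let $u\ne_\V v$, and start with $p=\varepsilon$, $u'=u$ and $v'=v$. If $u'$ or $v'$ does not have alphabet $B$, then (i) or (ii) holds. Otherwise, let $u_1a$ be the first arch of $u'$. Either (iii) holds, or $v'$ starts with an arch which equals $u_1a$ over $\V$. In the latter case, we append $u_1a$ to $p$, remove the two arches and repeat.

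Suppose that this never stops, and let $e$ be an accumulation point of the prefixes $p$. Then $e$, $u$ and $v$ are $B$-full. By compactness, both $u$ and $v$ start with $e$ over $\V$. For $\V=\R$, Lemma~\ref{l:abs}(a) gives $u=_\R e=_\R v$, a contradiction. For $\V=\DA$, suppose that the mirrored process does not stop either. Then both $u$ and $v$ end with the same $B$-full $f$ over $\DA$. We get $u=_\DA uu=_\DA ef=_\DA vv=_\DA v$, again a contradiction.
\end{proof}

\paragraph*{Removing Restricted Variables.}
In the proof of Theorem~\ref{thm:tame}, a restricted variable was replaced by a product of unknown length. To make this effective, we read its blocks as letters of a free monoid. Only boundedly many blocks are near the border of a variable, and the others matter only through their images in $M$. Reductions of this kind are familiar from equations over graph products \cite{DL08}.

\begin{proposition}\label{p:thin}
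Let $\V\in\{\R,\DA\}$ and $k\ge1$. Let $\Sys$ be a restricted system over $\V$ of rank at most $k$ which satisfies Proposition~\ref{p:full}(1). One can compute finitely many restricted systems over $\V$ of rank less than $k$ such that $\Sys$ is solvable if and only if one of them is.
\end{proposition}
\begin{proof}
Call a variable \emph{small} if its alphabet has fewer than $k$ letters. A variable whose alphabet $B$ has $k$ letters occurs only in equations with alphabet $B$. So we can treat each such $B$ separately. All alphabets below are contained in $B$.

\medskip\noindent
\emph{The construction.} For each variable $x$ with alphabet $B$, guess one of the expressions
\[
z_1a_1z_2,\qquad z_1a_1z_2a_2z_3,\qquad z_1a_1z_2a_2z_3a_3\,x^\circ z_4
\]
and substitute it for $x$. Here, the $a_i$ are letters, the $z_i$ are new small variables, and $x^\circ$ is a new variable. The constraints have to multiply to $\mu(x)$. Equations without a variable $x^\circ$ are kept. The others are called \emph{long}. Each side of a long equation has the form
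\begin{equation}\label{eq:side}
w_0\,x_1^\circ\,w_1\cdots x_n^\circ\,w_n\qquad(n\ge0),
\end{equation}
where the $w_j$ consist of letters and small variables. Put $\lambda(w_j)=(k+1)(2|w_j|+1)$, and let $\Lambda$ be the sum of these numbers over all sides of all long equations. We guess the following data:
\begin{itemize}
\item an alphabet $\Gamma$ of size at most $\Lambda+2^{|M|}$ and nonempty sets $T_\gamma\subseteq M$ for $\gamma\in\Gamma$;
\item for $\gamma\in\Gamma$ and $s\in T_\gamma$, a term $b_{\gamma,s}$ consisting of a new small variable followed by a letter, whose constraints multiply to $s$;
\item for each $w_j$, a word $\hat w_j\in\Gamma^*$ of length at most $\lambda(w_j)$;
\item for each long equation, a new small variable $\rho$.
\end{itemize}
Let $b(\gamma)$ be a fixed one of the terms $b_{\gamma,s}$, and extend $b$ multiplicatively to $\Gamma^*$. We delete the long equations and the variables $x^\circ$. We add the equations $b_{\gamma,s}=_\V b(\gamma)$ and, for each side \eqref{eq:side},
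\[
w_j=_\V b(\hat w_j)\quad(j<n),\qquad w_n=_\V b(\hat w_n)\,\rho ,
\]
with the same $\rho$ for both sides of an equation. All remaining variables are small.

We also form an \emph{auxiliary system} over the free monoid $\Gamma^*$, with an unknown $\hat x$ for each $x^\circ$. It contains every long equation, with each side \eqref{eq:side} replaced by $\hat w_0\hat x_1\hat w_1\cdots\hat x_n\hat w_n$. It also contains the regular constraints
\[
\hat x\in\{\gamma_1\cdots\gamma_l \mid \mu(x^\circ)\in T_{\gamma_1}\cdots T_{\gamma_l}\}.
\]
We keep a guess only if the auxiliary system is solvable, which we can test by Fact~\ref{f:mak}.

\medskip\noindent
\emph{From the new system to $\Sys$.} Take a solution $\tau$ of the new system and a solution of the auxiliary system. If $\hat x$ has the value $\gamma_1\cdots\gamma_l$, choose $s_i\in T_{\gamma_i}$ with product $\mu(x^\circ)$ and put $\tau(x^\circ)=\tau(b_{\gamma_1,s_1}\cdots b_{\gamma_l,s_l})$. Then all constraints hold, and the resulting value of $x$ is $B$-thin by (T). Over $\V$, both sides of a long equation evaluate to $\tau(b(\hat w)\rho)$, where $\hat w$ is the common value of the two sides in the auxiliary system.

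\medskip\noindent
\emph{From $\Sys$ to the new system.} Let $\sigma$ solve $\Sys$, and let $x$ have alphabet $B$. If $\sigma(x)$ has fewer than three arches, choose the first or second expression accordingly. Otherwise, let $z_1a_1$, $z_2a_2$ and $z_3a_3$ be its first three arches. Let $x^\circ$ be the product of all further blocks, and let $z_4$ be the remainder.

Consider the value of a side \eqref{eq:side}, which is $B$-thin. By Lemma~\ref{l:blocks}(c), its sequence of blocks consists of blocks with product $\sigma(w_0)$, then the blocks which make up $\sigma(x_1^\circ)$, then blocks with product $\sigma(w_1)$, and so on. The last part $\sigma(w_n)$ also includes the remainder.

At most $\lambda(w_j)$ blocks belong to $\sigma(w_j)$. Indeed, each symbol of $w_j$ misses a subword over $B$ of length at most two, so $\sigma(w_j)$ misses one of length $2|w_j|+1$. But a product of $\lambda(w_j)$ consecutive blocks contains all such words by Lemma~\ref{l:blocks}(a).

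Group the blocks of all these sides and of all $\sigma(x)$ into classes with respect to $=_\V$. For a class $\gamma$, let $T_\gamma$ be the set of images of its blocks under $\varphi$. Let $\Gamma$ consist of the at most $\Lambda$ classes which occur in the parts $\sigma(w_j)$, together with one class for each set $T_\gamma$ which occurs. Map every class to a class in $\Gamma$ with the same set $T_\gamma$, fixing $\Gamma$. Define $\hat w_j$ and the value of $\hat x$ as the images of the respective sequences of blocks. By Lemma~\ref{l:blocks}(b), the two sides of a long equation have the same sequence of classes, and their remainders are equal over $\V$. Hence, we have solved the auxiliary system. To solve the new system, assign to $b_{\gamma,s}$ a block of class $\gamma$ with image $s$, and to $\rho$ one of the two remainders. These values have the required form by Lemma~\ref{l:blocks}(a).
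\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
By \eqref{eq:omega} and by passing to disjunctive normal form, it suffices to consider conjunctions of constraints, word equations and negated word equations.

Let $\V\in\{\R,\DA\}$. A negated equation is true if its sides have different alphabets, and false if both alphabets are empty. Otherwise, we replace it using Lemma~\ref{l:neg}. The condition on $p$ says that $p$ is not full and lies in the closure of the regular language of products of finite $B$-arches. So it is expressed by a constraint and a restriction. The negated equations in (ii) and (iii) have smaller alphabets. Hence, we end up with finitely many restricted systems over $\V$. Propositions~\ref{p:full} and~\ref{p:thin} reduce their rank to $0$, where only finite words have to be compared. The case $\V=\LL$ is symmetric.

For $\V=\J$, we represent each value by its reduced word from Fact~\ref{f:J}. With additional variables, all equations have the form $xy=z$ or $x=w$ for a finite word $w$, and all negated ones have the form $x\ne y$. The reduced word $z$ represents the product of the reduced words $x$ and $y$ if and only if one of the following holds in $\Delta^*$:
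\begin{itemize}
\item $z=xy$;
\item for some $B$, the word $x$ ends with $e_B$, and $y=sy'$ and $z=xy'$, where all symbols of $s$ have alphabets contained in $B$;
\item the mirror image of the previous condition.
\end{itemize}
Sufficiency is clear. For necessity, suppose that the last symbol $e_B$ of $x$ absorbs the first symbol of $y$, and take $s$ maximal. Then $xy'$ is reduced: if $y'$ started with some $e_C$ with $C\supseteq B$, then $y$ would not be reduced.

It remains to translate the constraints. A word $\delta_1\cdots\delta_n\in\Delta^*$ is matched by a pseudoword with image $s$ if and only if $s\in T_{\delta_1}\cdots T_{\delta_n}$, which is a regular condition. Here, $T_a=\{\varphi(a)\}$, and $T_{e_B}$ is the set of images of $B$-full pseudowords. By the pigeonhole principle, $T_{e_B}$ consists of the products $pgq$, where $p,q\in\varphi(B^*)$ and $g$ is an idempotent with alphabet $B$. So it is computable, and Fact~\ref{f:mak} applies.
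\end{proof}

\section{Undecidability}

Proposition~\ref{p:thin} uses that all blocks are compared over the same variety. Over $\R_m\vee\LL_m$, there are two independent ways to compare blocks. A sequence of blocks then behaves like a word with two tracks, which allows for the usual encoding of computations.

\begin{theorem}\label{thm:undec}
Let $m\ge2$ and $\R_m\vee\LL_m\subseteq\V\subseteq\R_{m+1}\cap\LL_{m+1}$. The existential theory of $\V$ is undecidable. This holds for a fixed alphabet, depending on $m$, and for systems extended by a single negated equation.
\end{theorem}
\begin{proof}
\emph{A problem on finite words.} Regard a word $z$ over $\{0,1\}^2$ as a pair of bit strings $\operatorname{top}(z)$ and $\operatorname{bot}(z)$. Identify the words over $\{(0,0),(1,1)\}$ with bit strings. Given regular languages $Z$ of such pairs and $I,F$ of nonempty bit strings, it is undecidable whether
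\begin{equation}\label{eq:tm}
\operatorname{top}(z)\,q=p\,\operatorname{bot}(z)\qquad\text{for some }z\in Z,\ p\in I,\ q\in F.
\end{equation}
To see this, take a Turing machine. Pad its configurations with blanks, terminate them with an end marker, and encode the symbols by bit strings of a fixed length. Let $Z$ consist of the sequences of pairs of equally long configurations in which the lower one is the successor of the upper one. Let $I$ consist of the initial configurations on the empty input, and $F$ of the halting configurations. Then \eqref{eq:tm} holds if and only if the machine halts.

\medskip\noindent
\emph{Two tracks.} Since $\R_{m-1}\subsetneq\R_m$, there are pseudowords $s_0,s_1$ over some alphabet $A$ which are equal over $\R_{m-1}$ but not over $\R_m$. Let $\bar s_0,\bar s_1$ be their mirror images. Take new letters $c,\#,\$$ and an $(A\cup\{c\})$-full pseudoword $e$. Put
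\[
b_{ij}=s_i\,c\,e\,c\,\bar s_j\qquad(i,j\in\{0,1\}).
\]
By Lemma~\ref{l:abs}(b) and Fact~\ref{f:cut}(a), we have $b_{ij}=_{\R_m}b_{i'j'}$ if and only if $i=i'$. Symmetrically, $b_{ij}=_{\LL_m}b_{i'j'}$ if and only if $j=j'$. Fix a homomorphism $\psi$ to a monoid in $\R_m$ which separates $b_{00}$ from $b_{10}$. Fix also a homomorphism $\chi$ to a monoid in $\LL_m$ which separates $b_{00}$ from $b_{01}$. Let $K_{ij}$ be the regular language of words with alphabet $A\cup\{c\}$ which have the same images under $\psi$ and $\chi$ as $b_{ij}$. Then $b_{ij}\in\overline{K_{ij}}$. For a regular language $L$ over $\{0,1\}^2$, let $L^K$ be obtained by substituting $K_{ij}\#$ for each letter $(i,j)$.

Let $D$ be the set of nonempty bit strings, and consider the formula
\begin{gather*}
z\in\overline{Z^K},\quad p\in\overline{I^K},\quad q\in\overline{F^K},\quad y\in\overline{D^K},\\
zq=_{\R_m}y,\qquad pz=_{\LL_m}y,\qquad yy\ne_\V y .
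\end{gather*}
Suppose that \eqref{eq:tm} holds. Let $y$ be the common value of its two sides, and substitute $b_{ij}\#$ for $(i,j)$ in $z$, $p$, $q$ and $y$. This solves the formula. Here, $yy\ne_\V y$ because $y$ contains a finite positive number of letters $\#$.

Conversely, take a solution and let $B=A\cup\{c,\#\}$. By Lemma~\ref{l:abs}(a), $y$ is $B$-thin. The two equations show that $z$, $p$ and $q$ are $B$-thin as well. All words in $K_{ij}\#$ have alphabet $B$. So the finite words close to a $B$-thin element of $\overline{L^K}$ have a bounded number of letters $\#$. By compactness, this element is a finite product of factors from the sets $\overline{K_{ij}}\,\#$, and their indices spell a word in $L$. By Fact~\ref{f:cut}(a), the equation $zq=_{\R_m}y$ holds factor by factor. Applying $\psi$ shows that the index words of $zq$ and $y$ have the same upper track. Symmetrically, those of $pz$ and $y$ have the same lower track. The two tracks of $y$ coincide, so \eqref{eq:tm} holds.

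\medskip\noindent
\emph{Equations over $\V$.} It remains to express the two equations over $\V$. Let $g$ be the $\omega$-power of the product of all letters of $\Sigma=B\cup\{\$\}$. For pseudowords $u,v$ over $B$, we have
\[
u=_{\R_m}v\iff u\,\$\,g=_\V v\,\$\,g .
\]
The implication from right to left follows from $\R_m\subseteq\V$ and Fact~\ref{f:cut}(a). The converse follows from $\V\subseteq\LL_{m+1}$ and the mirror image of Lemma~\ref{l:abs}(b). Symmetrically, $u=_{\LL_m}v$ is equivalent to $g\,\$\,u=_\V g\,\$\,v$.
\end{proof}

\end{document}
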